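\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{leftmargin=*,label=\upshape{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\lmod}{\mbox{-}\mathrm{mod}}
\newcommand{\stmod}{\mbox{-}\underline{\mathrm{mod}}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
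\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title[The singularity category of a Nakayama algebra: a short proof]{A short proof of Shen's theorem on the singularity category of a Nakayama algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected Nakayama algebra of infinite global dimension. Shen identified the singularity category of $A$ with the stable category of a Frobenius abelian subcategory of its module category. We give a short, direct proof. The main observation is that this subcategory, which is defined by a condition on tops and socles, is also the perpendicular category of the noncyclic simple modules.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an artin algebra, and write $A\lmod$ for its category of finitely generated left modules. The \emph{singularity category} $\Dsg(A)$ is the Verdier quotient of $\Db(A\lmod)$ by the \emph{perfect} complexes, those isomorphic to bounded complexes of finitely generated projective modules \cite{Buc,Orl}. Projective modules vanish in it, so it receives a canonical functor from the stable module category $A\stmod$.

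Suppose that $A$ is a connected Nakayama algebra of infinite global dimension. For a simple module $S$ with projective cover $P(S)$, put
\[\gamma(S)=\tau\soc P(S),\]
where $\tau$ is the Auslander--Reiten translation. The graph of the map $\gamma$ is the \emph{resolution quiver} of $A$; see \cite{Gus,Rin13}. One calls $S$ \emph{cyclic} if $\gamma^i(S)=S$ for some $i\geq1$. Let $\FF$ be the full subcategory of $A\lmod$ given by the finite direct sums of indecomposable modules $X$ for which $\top X$ and $\tau\soc X$ are cyclic. We reprove the main theorem of \cite{Shen15}, including the structure of $\FF$ on which its statement depends. A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions.

\begin{thm}[Shen]\label{thm:main}
For a connected Nakayama algebra $A$ of infinite global dimension, the following hold.
\begin{enumerate}
\item The subcategory $\FF$ is wide, is closed under projective covers, and is equivalent to the module category of a connected selfinjective Nakayama algebra. In particular, it is a Frobenius abelian category.
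\item Its stable category $\underline{\FF}$ is a full subcategory of $A\stmod$, and the canonical functor $\underline{\FF}\to\Dsg(A)$ is a triangle equivalence.
\end{enumerate}
\end{thm}

Chen and Ye \cite{CY} first showed that $A$ is singularly equivalent to a selfinjective Nakayama algebra, by a sequence of retractions. Sen's syzygy filtration \cite{Sen} is another stepwise reduction to a selfinjective algebra; see also \cite[Appendix~B]{Rin20}. The proof in \cite{Shen15} begins by constructing the simple objects of $\FF$, called elementary modules. It shows that they are orthogonal bricks with disjoint supports, and uses Ringel's simplification \cite{Rin76}, Madsen's results on homological dimensions of simple modules \cite{Mad}, and the Keller--Vossieck formula for morphisms in $\Dsg(A)$ \cite{KV}. Later, Shen \cite{Shen20} gave a general criterion for singular equivalences in terms of the tails of projective resolutions, and Xing \cite{Xing} extended the approach of \cite{Shen15} to higher Nakayama algebras by means of cluster tilting theory.

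Our proof needs no elementary modules, filtrations or induction on the algebra, and it uses none of the results just listed. We compare two descriptions of $\FF$. The description by tops and socles makes $\FF$ closed under images. The description
\[\FF=\{M\mid \Ext^i_A(M,T)=0\text{ for all }i\geq0\text{ and all noncyclic simple }T\}\]
gives it the two-out-of-three property for short exact sequences. Together they say that $\FF$ is wide. A lifting argument then shows that the projective objects of $\FF$ are injective in $\FF$, and this is what is needed to compute morphisms in $\Dsg(A)$.

We have not found this route to the structure of $\FF$ in the literature, but its ingredients have precedents. Lemma~\ref{lem:res} is Gustafson's observation \cite{Gus}; see also \cite{Rin13}. Lemma~\ref{lem:hom} adapts an argument of Buchweitz \cite{Buc} and Orlov \cite[Proposition~1.21]{Orl}, and perpendicular categories go back to \cite{GL}. Characterizations by projective resolutions occur in \cite{Rin13} and in \cite[Lemma~3.8]{Shen15}. In the latter, such a characterization is deduced from the structure of $\FF$, whereas for us it is the starting point. Our arguments for images and for injectivity are variants of those in \cite[Lemmas~3.1, 3.2 and 3.5]{Shen15}.

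Section~2 proves two preparatory lemmas, and Section~3 proves Theorem~\ref{thm:main}. All modules are finitely generated, and simple modules are taken up to isomorphism. The base ring is an arbitrary commutative artinian ring.

\section{Preliminaries}
For a module $M$, we write $\Omega M$ for the kernel of its projective cover, $P_i(M)$ for the $i$-th term of its minimal projective resolution, and $\add M$ for the category of direct summands of finite direct sums of copies of $M$.

Let $A$ be a connected Nakayama algebra of infinite global dimension. We use the following standard facts \cite[IV.2 and VI.2]{ARS}. No simple module is projective, and $\tau$ permutes the simple modules in a single cycle. Every indecomposable module is uniserial; if its top is $S$, then its composition factors, read downwards, are $S,\tau S,\tau^2S,\dots$.

Since $\gamma$ is a self-map of a finite set, it permutes the cyclic simple modules, and we can fix $d\geq0$ such that $\gamma^d(S)$ is cyclic for every simple $S$.

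\begin{lem}\label{lem:res}
Let $X$ be an indecomposable module, and put $S=\top X$ and $T=\tau\soc X$. The nonzero terms of its minimal projective resolution are given by
\[P_{2i}(X)=P(\gamma^i S),\qquad P_{2i+1}(X)=P(\gamma^i T).\]
\end{lem}

\begin{proof}
We have $P_0(X)=P(S)$. If $X$ is not projective, then $\Omega X$ is a nonzero submodule of the uniserial module $P(S)$. Its top is the composition factor following $\soc X$, which is $T$, and its socle is $\soc P(S)$. So passing from $X$ to $\Omega X$ replaces the pair $(S,T)$ by $(T,\gamma S)$. Now iterate.
\end{proof}

In the rest of this section, $A$ may be any artin algebra. Let $q\colon\Db(A\lmod)\to\Dsg(A)$ be the quotient functor; we omit it on objects. We use the calculus of fractions \cite[II.2]{Ver}: each morphism $X\to Y$ in $\Dsg(A)$ has the form $q(s)^{-1}q(f)$, where $s\colon Y\to Z$ has perfect cone, and $q(h)=0$ if and only if $sh=0$ for some such $s$.

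For a module $Y$ and $n\geq0$, put $Y_n=(\Omega^nY)[n]$. The projective cover of $\Omega^nY$ gives a triangle
\begin{equation}\label{eq:tri}
P_n(Y)[n]\longrightarrow Y_n\longrightarrow Y_{n+1}\longrightarrow P_n(Y)[n+1]
\end{equation}
in $\Db(A\lmod)$. Let $t_n\colon Y=Y_0\to Y_1\to\cdots\to Y_n$ be the composite of the middle maps. Then $q(t_n)$ is invertible.

\begin{lem}\label{lem:hom}
Let $X$ and $Y$ be modules with $\Ext^i_A(X,P_n(Y))=0$ for all $i\geq1$ and $n\geq0$. Then $q$ induces a bijection
\[\underline{\Hom}_A(X,Y)\longrightarrow\Hom_{\Dsg(A)}(X,Y).\]
\end{lem}

\begin{proof}
Let $K\to Y\xrightarrow{s}Z\to K[1]$ be a triangle with $K$ a bounded complex of projective modules. For large $n$ we have $K^{-n}=0$, so $\Hom(K,Y_n)=0$ and $t_n$ factors through $s$. Hence each morphism $X\to Y$ in $\Dsg(A)$ equals $q(t_n)^{-1}q(g)$ for some $n$ and some $g\colon X\to Y_n$. Likewise, if $h\colon X\to Y$ satisfies $q(h)=0$, then $t_nh=0$ for some $n\geq1$.

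Applying $\Hom(X,-)$ to \eqref{eq:tri}, we get an exact sequence
\[\Ext^n_A(X,P_n(Y))\to\Hom(X,Y_n)\to\Hom(X,Y_{n+1})\to\Ext^{n+1}_A(X,P_n(Y)).\]
Its middle map is surjective for $n\geq0$ and injective for $n\geq1$. By surjectivity, every $g$ as above is of the form $t_nh$ with $h\in\Hom_A(X,Y)$, and then $q(t_n)^{-1}q(g)=q(h)$. By injectivity, $t_nh=0$ implies $t_1h=0$, so that $h$ factors through $P_0(Y)$.
\end{proof}

\section{The Frobenius subcategory and its stable category}
From now on, $A$ is a connected Nakayama algebra of infinite global dimension, and
\[P=\bigoplus_{S\text{ cyclic}}P(S).\]
Tops and socles are additive. So a module $M$ lies in $\FF$ exactly when all simple summands of $\top M$ and of $\tau\soc M$ are cyclic.

\begin{lem}\label{lem:char}
For a module $M$, the following conditions are equivalent.
\begin{enumerate}
\item $M\in\FF$.
\item $P_i(M)\in\add P$ for all $i\geq0$.
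\item $\Ext^i_A(M,T)=0$ for all $i\geq0$ and all noncyclic simple modules $T$.
\end{enumerate}
Moreover, $\Omega^{2d}M\in\FF$ for every module $M$.
\end{lem}

\begin{proof}
We may assume that $M$ is indecomposable. Lemma~\ref{lem:res} shows that (1) implies (2). Conversely, assume (2). Then $\top M=\top P_0(M)$ is cyclic. So is $\tau\soc M$, which equals $\gamma(\top M)$ if $M$ is projective and $\top P_1(M)$ otherwise. Conditions (2) and (3) are equivalent because $\Ext^i_A(M,T)\simeq\Hom_A(P_i(M),T)$ for simple $T$.

For arbitrary $M$, Lemma~\ref{lem:res} gives $P_i(M)\in\add P$ for $i\geq2d$. Thus $\Omega^{2d}M$ satisfies (2).
\end{proof}

By condition (2), $\FF$ contains $P$ and is closed under projective covers and under $\Omega$.

\begin{prop}\label{prop:wide}
The subcategory $\FF$ is wide, and $\Ext^i_A(N,P)=0$ for all $N\in\FF$ and $i\geq1$.
\end{prop}

\begin{proof}
Let $f\colon M\to N$ be a morphism in $\FF$. The top of $\Im f$ is a quotient of $\top M$, and its socle is a submodule of $\soc N$. Hence $\Im f\in\FF$. By Lemma~\ref{lem:char}(3), if two terms of a short exact sequence lie in $\FF$, then so does the third. Therefore $\FF$ contains $\Ker f$ and $\Coker f$, and is closed under extensions.

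Next, let $0\to P(S)\xrightarrow{u}M\to N\to0$ be exact, with $S$ cyclic and $N\in\FF$. Then $M\in\FF$. Decompose $M$ into indecomposable modules. Some component $v\colon P(S)\to X$ of $u$ is nonzero on the simple socle of $P(S)$, and is therefore injective. Put $S'=\top X$, and lift $v$ along the projective cover $P(S')\to X$. The lift embeds $P(S)$ in $P(S')$, so $\gamma(S)=\gamma(S')$. As $S$ and $S'$ are both cyclic, $S=S'$. Thus $X$ is a quotient of $P(S)$, and $v$ is bijective by comparison of lengths. So $u$ splits.

This proves $\Ext^1_A(N,P)=0$ for all $N\in\FF$. Finally, $\Ext^i_A(N,P)\simeq\Ext^1_A(\Omega^{i-1}N,P)=0$ for $i\geq1$.
\end{proof}

\begin{prop}\label{prop:frob}
Put $A'=\End_A(P)^{\op}$. Then $\Hom_A(P,-)\colon\FF\to A'\lmod$ is an equivalence, and $A'$ is a connected selfinjective Nakayama algebra.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:char}(2) and Proposition~\ref{prop:wide}, $\FF$ consists of the cokernels of morphisms in $\add P$. For any projective module $P$, the functor $\Hom_A(P,-)$ is an equivalence from the category of these cokernels to $\End_A(P)^{\op}\lmod$ \cite[II.2]{ARS}. It sends $P$ to $A'$, and $P$ is injective in $\FF$ by Proposition~\ref{prop:wide}. So $A'$ is selfinjective. The subobjects of an indecomposable object of $\FF$ are submodules of a uniserial module, and so form a chain. Hence $A'$ is a Nakayama algebra.

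For connectedness, let $S^+$ denote the first cyclic module among $\tau S,\tau^2S,\dots$. Then $S\mapsto S^+$ permutes the cyclic simple modules in a single cycle. There is a cyclic $S$ such that $P(S)$ is not a simple object of $\FF$. Otherwise every indecomposable object of $\FF$, being a quotient of some $P(S)$, would be projective, and $A$ would have global dimension at most $2d$ by Lemma~\ref{lem:char}.

For such an $S$, a nonzero proper subobject of $P(S)$ has cyclic top. So $S^+$ is a composition factor of $\rad P(S)$, and there is a nonzero, nonsurjective map $f\colon P(S^+)\to P(S)$. It is not injective, since it would then split. Thus $\Ker f$ is a nonzero proper subobject of $P(S^+)$, and the argument can be repeated with $S^+$. We conclude that $\Hom_A(P(S^+),P(S))\neq0$ for every cyclic $S$. Hence $A'$ is connected.
\end{proof}

This proves Theorem~\ref{thm:main}(1). The projective-injective objects of $\FF$ form $\add P$, and the stable category $\underline{\FF}$ is triangulated \cite[I.2]{Hap}. A morphism in $\FF$ that factors through a projective $A$-module factors through the projective cover of its target, which lies in $\add P$. Hence $\underline{\FF}$ is a full subcategory of $A\stmod$. The next result completes the proof of Theorem~\ref{thm:main}.

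\begin{thm}\label{thm:equiv}
The canonical functor $G\colon\underline{\FF}\to\Dsg(A)$ is a triangle equivalence.
\end{thm}

\begin{proof}
That $G$ is a triangle functor is the usual formal verification. The translation $\Sigma$ of $\underline{\FF}$ is defined by exact sequences $0\to X\to I\to\Sigma X\to0$ in $\FF$ with $I\in\add P$. Their connecting morphisms give a natural isomorphism $\varepsilon_X\colon\Sigma X\to X[1]$ in $\Dsg(A)$. Up to isomorphism, a triangle $X\to Y\to Z\xrightarrow{w}\Sigma X$ in $\underline{\FF}$ comes from a short exact sequence in $\FF$, with $w$ induced by a morphism from that sequence to $0\to X\to I\to\Sigma X\to0$ which is the identity on $X$. (The conventional sign of $w$ can be absorbed into $\varepsilon$.) By naturality, $\varepsilon_XG(w)$ is the connecting morphism of the short exact sequence. So $G$ preserves triangles.

For $X,Y\in\FF$, every $P_n(Y)$ lies in $\add P$. By Proposition~\ref{prop:wide}, Lemma~\ref{lem:hom} applies, and $G$ is fully faithful.

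For density, represent an object of $\Dsg(A)$ by a bounded above complex $Q$ of projective modules, and choose $m\geq0$ with $H^i(Q)=0$ for $i<-m$. The subcomplex of terms in degrees $>-m$ is perfect, and the quotient by it is quasi-isomorphic to $M[m]$ for a module $M$. In $\Dsg(A)$ we therefore have
\[Q\simeq M[m]\simeq(\Omega^{2d}M)[m+2d]\simeq G(\Sigma^{m+2d}\Omega^{2d}M).\]
Here the second isomorphism comes from $t_{2d}$, and $\Omega^{2d}M\in\FF$ by Lemma~\ref{lem:char}.
\end{proof}

Together with Proposition~\ref{prop:frob}, this recovers the singular equivalence of Chen and Ye.

\begin{cor}[{\cite[Corollary~3.11]{CY}}]
The category $\Dsg(A)$ is triangle equivalent to $A'\stmod$, where $A'=\End_A(P)^{\op}$ is a connected selfinjective Nakayama algebra.\qed
\end{cor}

Lemma~\ref{lem:hom} involves only the projective modules that occur in the resolution of $Y$. The following example shows that the customary hypothesis, $\Ext^i_A(X,A)=0$ for $i\geq1$, can fail for objects of $\FF$.

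\begin{exm}
Take the algebra from \cite[Section~5]{Shen15}. It has simple modules $S_1,\dots,S_4$ with $\tau S_i=S_{i+1}$ (indices modulo $4$), whose projective covers have lengths $7,6,6,5$. Then $\gamma(S_1)=\gamma(S_2)=S_4$ and $\gamma(S_3)=\gamma(S_4)=S_1$, so the cyclic simple modules are $S_1$ and $S_4$. The indecomposable objects of $\FF$ are the modules with top $S_1$ and length $3$, $4$ or $7$, and those with top $S_4$ and length $1$, $4$ or $5$. Thus $A'$ has two simple modules and Loewy length $3$.

Let $X\in\FF$ have top $S_1$ and length $3$. The inclusion of $\Omega X$ in $\rad P(S_1)\simeq P(S_2)$ does not extend to $P(S_1)$, because an extension would be injective. Hence $\Ext^1_A(X,A)\neq0$, although $\Ext^1_A(X,P)=0$.
\end{exm}

\end{document}
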